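# Thermodynamics and weak cosmic censorship conjecture of the BTZ black holes with quantized fermions and full backreaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the absorption of a quantized Dirac field of arbitrary mass and charge by a charged BTZ black hole. All partial waves are kept, the state is any Hadamard state, and the circularly symmetric semiclassical Einstein equation is used without expansion. We derive an exact identity on the horizon. It shows that the generalized second law holds, and that the black hole cannot be turned into a naked singularity, if the effective number of partial waves carrying the flux is on average less than three times the black hole entropy. A violation would require a root mean square tangential momentum of at least 3/4 in Planck units. The factor three is optimal for the equations on the horizon. We also bound the duration of a temporary overcharge. The results hold in the normal phase space and, for finite changes of the pressure and renormalization length, in the extended phase space.

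## 1 Introduction

A black hole has a temperature and an entropy [1], both determined by its event horizon. The same horizon screens the singularity, as the weak cosmic censorship conjecture demands [2]. Since the work of Wald [3], the usual test of these statements has been to throw matter into the hole.

Following [5], Zeng, Han and Chen [4] carried out this test for the charged BTZ black hole. They used one fermion at leading WKB order and varied the parameters to first order. They also considered the extended phase space of [6], where the pressure $P$ and the renormalization length $R$ vary. They found that the horizon survives, and reported that the second law depends on the variation $dK$ of the quantity conjugate to $R$. The energy balance behind such violations was criticized in [7].

Much more is now known for matter that obeys the null energy condition or the area law. There are results for test fields [8], at second order [9] and at all orders [10], and there is a criterion based on trapped surfaces [11]. None of these covers the Dirac field, which violates the null energy condition. A classical Dirac test field can even destroy an extremal horizon [12]. Hod argued that the exclusion principle blocks the dangerous modes [13], but a quantized field can still carry negative energy.

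Ford and Roman bounded the resulting violation in two dimensions [14]. The recent paper [15], which is the closest to ours, gives sharp bounds in reduced models. It treats backreaction in a Jackiw–Teitelboim description and discusses a focusing argument based on the two-dimensional quantum null energy condition.

For the second law, Wall's proof [16] applies to weak gravitational perturbations of a stationary horizon. Beyond this regime one usually assumes quantum focusing [17]. Its restricted form has been proved for braneworlds [18] and for Jackiw–Teitelboim gravity [19].

In this paper we treat the full three-dimensional Dirac field with nonlinear backreaction, and assume neither an energy condition for the fermions nor quantum focusing. The difficulty is that each partial wave has its own negative lower bound on the flux, and the sum of these bounds diverges. We replace each bound by an equality. The equalities can be summed, and they give an explicit threshold below which both the second law and the censorship test hold.

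Section 2 derives the properties of the fermion flux through an evolving null surface. Sections 3 and 4 treat the normal and the extended phase space, and section 5 contains the conclusions. We use $G=c=\hbar=1$.

## 2 Quantized charged fermions near the horizon of the BTZ black holes

The charged BTZ metric is the case $\gamma=\varpi=0$ of

$$ds^2=-e^{2\gamma}f\,dv^2+2e^{\gamma}dv\,dr+r^2(d\phi-\varpi\,dv)^2 \tag{1}$$

with

$$f=8\pi Pr^2-8M-8Q^2\log\frac rR,\qquad P=\frac1{8\pi l^2}. \tag{2}$$

During the absorption we allow any smooth solution of

$$G_{ab}=8\pi\left(Pg_{ab}+T^{\rm cl}_{ab}+\langle T_{ab}\rangle\right),\qquad (\gamma^aD_a-\mu)\psi=0, \tag{3}$$

where $D_a=\nabla_a-ieA_a$. Our assumptions are the following.

- The metric and $A_a$ are independent of $\phi$. Rotation and arbitrary time dependence are allowed.
- $T^{\rm cl}_{ab}$, which contains the Maxwell field and any other classical matter, obeys the null energy condition.
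- The Dirac field is in a Hadamard state, and $\langle T_{ab}\rangle$ is defined by subtracting the Hadamard parametrix. Newton's constant refers to this scheme, and no gravitational Chern–Simons term is added.

Only integrals over $\phi$ will be needed, so we may average the state over rotations.

Let $\mathcal H$ be a rotationally invariant outgoing null surface, with affine parameter $\lambda$ and cross sections of length $2\pi r$. Put $d\tau=d\lambda/r^2$, and denote $d/d\tau$ by a dot. Near $\mathcal H$ we choose coordinates and a gauge in which

$$\hat g\equiv r^{-2}g=-2\Omega\,du\,d\tau+(d\phi+a\,du)^2, \tag{4}$$

with $u=0$, $\Omega=1$ and $A_\tau=0$ on $\mathcal H$. We assume, as usual, that a thin rectangle in $(u,\tau)$ around any finite piece of $\mathcal H$ is causally convex, so that the canonical anticommutation relations hold there. This excludes couplings between distant boundaries such as those of [20].

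The field $\hat\psi=r\psi$ solves the Dirac equation of $\hat g$ with mass $r\mu$. Its state is again Hadamard, since the wave front set condition is conformally invariant. The advantage of $\hat g$ is that it induces the fixed metric $d\phi^2$ on $\mathcal H$. Thus $\mathcal H$ is totally geodesic, and parallel transport within it preserves the direction of $k=-\hat\nabla u$, which equals $\partial_\tau$ on $\mathcal H$.

Choose a real, rotationally invariant spinor $o$ with

$$k_a\gamma^ao=0,\qquad \bar oo=0,\qquad \bar o\gamma^ao=k^a. \tag{5}$$

Let $\chi$ be the constant multiple of $\bar o\hat\psi$ for which the flux of the Dirac current through $\mathcal H$ is $\int|\chi|^2d\tau\,d\phi$. Define

$$\chi_L=\oint\frac{d\phi}{\sqrt{2\pi}}\,e^{-iL\phi}\chi,\qquad C_L(\tau,\tau')=\langle\chi_L(\tau)\chi_L^\dagger(\tau')\rangle ,$$

where $L$ is an integer or a half integer according to the spin structure.

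The current of a classical solution is causal, so its flux through a piece of $\mathcal H$ is at most its conserved norm. The smeared $\chi_L$ are therefore bounded operators, and the anticommutation relations give

$$0\le C_L\le1\quad\text{on }L^2(d\tau). \tag{6}$$

This is the exclusion principle.

Multiplying the Dirac equation by the nilpotent matrix $\gamma^\tau$ removes the $\tau$ derivative. It expresses $\partial_u\chi_L$ as a combination of the components of $\hat\psi_L$ with smooth coefficients. Hence $\chi_L$, smeared in $\tau$, is norm continuous in $u$, and $C_L$ can be computed as a limit from neighbouring surfaces.

For nearby spacelike separated points, with any smooth mass function and gauge potential, the Hadamard form is [21]

$$\langle\hat\psi(x)\bar{\hat\psi}(x')\rangle={\rm const}\,(\gamma^aD_a+r\mu)\frac{U}{\sqrt{2\sigma}}+\text{smooth}.$$

Here $\sigma$ is half the squared geodesic distance of $\hat g$. The smooth coefficient is $U=\Delta^{1/2}\mathcal P+O(\sigma)$, with $\Delta$ the van Vleck determinant and $\mathcal P$ the parallel propagator. There is no logarithm in three dimensions. It follows that

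$$\langle\chi(x)\chi^\dagger(x')\rangle=\frac{i}{2\pi}\frac{B}{(2\sigma)^{3/2}}+w,\qquad B=-\sigma_{,a}\,\bar o\gamma^aUo'+2\sigma\,\bar o\,[(\gamma^aD_a+r\mu)U]\,o', \tag{7}$$

with $w$ smooth. The constant is fixed by flat space, where the massless result is $2i\partial_\tau(4\pi\sqrt{2\sigma})^{-1}$.

Take $x=(0,\tau,\phi)$ and $x'=(u',\tau',0)$, and first let $u'=0$. The connecting geodesic lies in $\mathcal H$, so

$$2\sigma=\phi^2,\qquad Uo'=p\,o+O(\phi^2)$$

for a smooth scalar $p$. On a generator, $o$ is parallel and $\hat R_{\tau\tau}=0$, so $\Delta=1$ and $p=1$ at $\phi=0$.

By Eq. (5), the vector $\bar o\gamma^a$ is tangent to $\mathcal H$. Thus $\sigma_{,a}\bar o\gamma^a=O(\phi)$, while $\sigma_{,a}\bar o\gamma^ao=\partial_\tau\sigma=0$. The first term of $B$ is therefore $O(\phi^3)$.

For tangent $X$ we have $D_Xo=\alpha(X)o$ with $\alpha(k)=0$. This gives $\bar o(\gamma^aD_a+r\mu)(po)=\partial_\tau p=O(\phi)$, so the second term is also $O(\phi^3)$.

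At $u'=\phi=0$ we have $\partial_{u'}\sigma=\tau-\tau'$. Both $\sigma_{,a}\bar o\gamma^a$ and the coefficient of $2\sigma$ in $B$ vanish there, so $\partial_{u'}B=-\partial_\tau\partial_{u'}\sigma=-1$. Altogether,

$$B=\phi^3\beta-u'\,[1+O(\phi,u')],\qquad 2\sigma=\phi^2+2u'\,[\tau-\tau'+O(\phi,u')], \tag{8}$$

with $\beta(\tau,\tau',\phi)$ smooth.

For $\tau\ne\tau'$, let $u'\to0$ with $u'(\tau-\tau')>0$, so that the points remain spacelike separated. The term containing $\beta$ converges by dominated convergence. The other term concentrates at $\phi=0$, because $\int d\phi\,(\phi^2+\rho^2)^{-3/2}=2/\rho^2$. The limit of Eq. (7) is

$$\frac{\delta(\phi)}{2\pi i(\tau-\tau')}+W,\qquad W=w+\frac{i\beta}{2\pi}\,{\rm sgn}\,\phi . \tag{9}$$

Away from $\phi=0$ the two-point function is smooth, since different generators are not causally related. Near the diagonal we thus obtain

$$C_L=C_0+W_L,\qquad C_0=\frac1{2\pi i(\tau-\tau'-i0)},\qquad W_L=\oint d\phi\,e^{-iL\phi}W, \tag{10}$$

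where $W_L$ is smooth and $C_0$ is the projector on positive frequencies.

No term supported at $\tau=\tau'$ has been missed. Such a term would be a bounded operator, hence multiplication by a function. Testing Eq. (6) on wave packets of frequency $\omega\to+\infty$ shows that this function is nonpositive, and $\omega\to-\infty$ shows that it is nonnegative.

The flux in the partial wave $L$ is

$$t_L(\tau)=-\tfrac i2(\partial_\tau-\partial_{\tau'})W_L\big|_{\tau'=\tau}.$$

These are the Fourier coefficients of a piecewise smooth function of $\phi$ with at most one jump. Two integrations by parts give

$$|t_L|\le\frac{m(\tau)}{1+|L|},\qquad |t_L+t_{-L}|\le\frac{m(\tau)}{1+L^2}, \tag{11}$$

with $m$ locally bounded. All sums over $L$ will be taken symmetrically. The Fourier series at $\phi=0$ then converges to the mean of the one-sided limits, so only $w$ contributes to $\sum_Lt_L$.

It remains to compare $w$ with the remainder defined by the physical metric. On $\mathcal H\times\mathcal H$, the squared distance of $g$ and its $\phi$ derivative vanish at $\phi=0$. Near the diagonal it is therefore $\phi^2$ times a positive smooth function. So both parametrices have the form $|\phi|^{-3}\times\text{smooth}$ for $\phi\neq0$.

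Their difference is also smooth, since it is the difference of the remainders. Comparing Taylor series for $\phi>0$ and $\phi<0$ shows that it vanishes to all orders at $\phi=0$. The two subtractions thus agree along each generator.

The physical spinor component is $r^{-3/2}\chi$, and $\partial_\lambda=r^{-2}\partial_\tau$. The derivative $\partial_\tau-\partial_{\tau'}$ of the symmetric factor $[r(\tau)r(\tau')]^{-3/2}$ vanishes at coincidence, and counterterms proportional to $g_{ab}$ have no null component. We arrive at the exact sum rule

$$r^5\oint d\phi\,\langle T_{\lambda\lambda}\rangle=\sum_Lt_L. \tag{12}$$

Restrictions of Hadamard states to null surfaces were studied for scalar fields in [22], and a conformal weighting of the null energy appears in [23].

We next extract the content of Eq. (6), by the method of two-dimensional quantum inequalities [24]. For real $h\in C_c^\infty$, put $h_\omega=he^{-i\omega\tau}$. Then

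$$\int h^2t_L\,d\tau=-\lim_{\epsilon\to0}\int\frac{d\omega}{2\pi}\,\omega e^{-\epsilon\omega^2}\langle h_\omega,(C_L-C_0)h_\omega\rangle .$$

Only smoothness near the diagonal is used here, since the $\omega$ integral gives the derivative of a narrow Gaussian in $\tau-\tau'$. Use $C_L\le1$ for $\omega>0$ and $C_L\ge0$ for $\omega<0$. With $\tilde h$ the Fourier transform,

$$\int h^2t_L\,d\tau\ge-2\int_0^\infty\frac{\omega\,d\omega}{2\pi}\int_\omega^\infty\frac{d\omega'}{2\pi}|\tilde h(\omega')|^2=-\frac1{4\pi}\int\dot h^2d\tau. \tag{13}$$

A change of parameter $dy=d\tau/b^2$, with $\chi_L\to b\chi_L$, is unitary and preserves Eq. (6) and the form $C_0+\text{smooth}$. Expanding $C_0$ near the diagonal gives the Schwarzian law

$$t_L\to b^4\left(t_L-\frac{\ddot b}{12\pi b}\right). \tag{14}$$

So Eq. (13) also holds for the transformed flux in the parameter $y$.

Now suppose that a nonzero solution of

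$$\ddot b=12\pi t_L\,b \tag{15}$$

had two zeros. On a slightly larger interval, $-\partial_\tau^2+12\pi t_L$ would have a negative lowest Dirichlet eigenvalue. Use its positive eigenfunction in Eq. (14). Then $y$ covers the real line and the transformed flux is negative everywhere. This contradicts Eq. (13) for the test functions $h(y/j)$, with $h=1$ near the origin, as $j\to\infty$. Hence *every nonzero solution of Eq. (15) has at most one zero.*

## 3 Laws of thermodynamics and weak cosmic censorship in the normal phase space

In this section $P$ is fixed and $R=l$. The entropy of a cross section is $S=\pi r/2$. The BTZ horizon $r_+$ has temperature $T=f'(r_+)/4\pi$ and potential $\Phi=-2Q\log(r_+/R)$.

We begin with the first law. To first order about the classical BTZ metric, Eq. (3) gives $\partial_v\delta f=-16\pi r\,T^r{}_v$, and $T^r{}_v=T_{vv}$ on the horizon. Therefore

$$\delta f(r_+)=-8E,\qquad E=2\pi r_+\int T_{vv}\,dv. \tag{16}$$

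With Eq. (2), this is $dM-\Phi\,dQ=E=T\,dS$ for $T>0$. For a WKB fermion, $E$ is the positive radial momentum $p^r_+$ of [4]. For the quantized field $E$ can be negative, so the second law and censorship need a different argument.

Put $t_{\rm cl}=r^5\oint T^{\rm cl}_{\lambda\lambda}d\phi\ge0$. There is no shear in three dimensions, and the Raychaudhuri equation is $d^2r/d\lambda^2=-rG_{\lambda\lambda}$. By Eqs. (3) and (12),

$$\ddot S-\frac{2\dot S^2}{S}=-2\pi\Big(t_{\rm cl}+\sum_Lt_L\Big). \tag{17}$$

We call $\mathcal H$ *settled in the past* if it extends to $\tau=-\infty$, with $r$ tending to a positive limit, $\dot r\to0$, and $|\tau|m(\tau)$ integrable there. *Settled in the future* is defined in the same way at $\tau=+\infty$.

The horizon of an initially stationary black hole in a stationary Hadamard state is settled in the past, with $t_L=0$ before the experiment. For a bifurcate horizon, invariance makes $\tau^2t_L$ constant on each side of the bifurcation circle $\tau=0$, and smoothness forces it to vanish. For an extremal horizon each $t_L$ is constant. It is nonnegative because Eq. (15) cannot oscillate, and Eq. (17) then makes it zero.

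If $\mathcal H$ is settled in the past, Eq. (15) has a solution defined by

$$b_L(\tau)=1+12\pi\int_{-\infty}^\tau(\tau-\tau')\,t_L b_L\,d\tau' .$$

This solution is positive. Indeed, fix an early time $\tau_2$. The solutions $b_L\int_{\tau_1}^\tau b_L^{-2}\big/\int_{\tau_1}^{\tau_2}b_L^{-2}$ vanish at $\tau_1$, and their data at $\tau_2$ tend to those of $b_L$ as $\tau_1\to-\infty$. A zero of $b_L$ would give them a second zero.

We can therefore define, on all of $\mathcal H$,

$$s_L=\frac{\dot b_L}{6b_L},\qquad 2\pi t_L=\dot s_L+6s_L^2 . \tag{18}$$

This relation between energy flux and entropy flux is familiar in two dimensions [25]. For weak fluxes, $s_L/2\pi$ is just the null energy $\int^\tau t_L$ absorbed so far in the partial wave $L$.

The function $m_1(\tau)=\int_{-\infty}^\tau m$ is integrable at $-\infty$. On any half line $\tau\le\tau_1$, iteration of the integral equation with Eq. (11) gives the first of the bounds

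$$|s_L|\le\frac{{\rm const}\;m_1}{1+|L|},\qquad |s_L+s_{-L}|\le\frac{{\rm const}\;m_1}{1+L^2}. \tag{19}$$

Integrating Eq. (18) gives the second. Thus the sums below converge and can be differentiated term by term. If $\mathcal H$ is settled in the future, the same construction applies with $b_L\to1$ at $+\infty$.

Let $\mathcal L$ be the set of all partial waves, or a finite subset when we say so. Define

$$s=\sum_{\mathcal L}s_L,\qquad \Theta=\dot S+s,\qquad N=\frac{s^2}{\sum_{\mathcal L}s_L^2},\qquad t_*=t_{\rm cl}+\sum_{L\notin\mathcal L}t_L .$$

The ratio $N$ is the effective number of partial waves that carry the flux. It is finite, and $N\le n$ if only $n$ of the $s_L$ are nonzero. Ratios $0/0$ are set to zero.

Equations (17) and (18) give

$$\dot\Theta=\frac{2\dot S^2}{S}-6\sum_{\mathcal L}s_L^2-2\pi t_* . \tag{20}$$

Since $\dot S^2-2\Theta\dot S=s^2-\Theta^2$, this is equivalent to

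$$-\frac{d}{d\tau}\frac{\Theta}{S^4}=\frac{2\Theta^2}{S^5}+\frac1{S^4}\left[6\Big(1-\frac N{3S}\Big)\sum_{\mathcal L}s_L^2+2\pi t_*\right]. \tag{21}$$

This is our basic identity, and no approximation has been made in it. When $\mathcal L$ contains all partial waves, the only negative term on the right is the one containing $N/3S$.

Only an average of this ratio will matter. We define

$$\nu(\tau)=\frac{\int\frac{N}{3S}\,S^{-4}\sum_L s_L^2\,d\tau'}{\int S^{-4}\sum_L s_L^2\,d\tau'}, \tag{22}$$

where the integrals run between $\tau$ and the settled end.

To see its meaning, put $\bar s_L=(s_L+s_{-L})/2$ and $\ell_L=|L|+\frac12$. For either spin structure and any $z>0$,

$$\sum_L\frac1{\ell_L^2+z^2}\le\frac\pi z\tanh\pi z\le\frac\pi z .$$

The Cauchy–Schwarz inequality, optimized over $z$, gives the Carlson-type bound $s^2\le2\pi(\sum s_L^2)^{1/2}(\sum\ell_L^2\bar s_L^2)^{1/2}$. We insert it in Eq. (22), use $S=\pi r/2$, and apply Cauchy–Schwarz to the integral:

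$$\nu\le\frac43\,\bar p,\qquad \bar p^{\,2}=\frac{\int S^{-4}\sum_L(\ell_L/r)^2\,\bar s_L^2\,d\tau'}{\int S^{-4}\sum_Ls_L^2\,d\tau'} . \tag{23}$$

Here $\bar p$ is a root mean square tangential momentum of the flux, and it is finite by Eq. (19). So $\nu<1$ whenever this momentum is below $3/4$ in Planck units. With $n_f$ species, $L$ also labels the species, and the only change is that Eq. (23) becomes $\nu\le\frac43n_f\bar p$.

We now turn to the second law. Take $\mathcal H$ to be the event horizon, assumed settled in the future, and define

$$S_F=\frac16\sum_L\log b_L=-\int_\tau^\infty s\,d\tau' . \tag{24}$$

This is the coarse-grained entropy of the fermions that have yet to cross the horizon. To see this, put each partial wave in the vacuum of the parameter $\int d\tau/b_L^2$. By Eq. (14), this reference state has the same fluxes $t_L$ as the actual state. Its entropy to the future of the cut, measured from that of the $\tau$ vacuum, is $S_F$ [26]. Its modular Hamiltonian is an integral of the fluxes, so the entropy of the actual state is $S_F-S_{\rm rel}$, where $S_{\rm rel}\geq 0$ is the relative entropy of the two states.

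Since $\Theta=\dot S+\dot S_F$ vanishes at $\tau=+\infty$, integration of Eq. (21) gives

$$\frac{d}{d\tau}(S+S_F)=S^4\left[6(1-\nu)\int_\tau^\infty\frac{\sum_Ls_L^2}{S^4}\,d\tau'+\int_\tau^\infty\Big(\frac{2\Theta^2}{S^5}+\frac{2\pi t_{\rm cl}}{S^4}\Big)d\tau'\right]. \tag{25}$$

As in [16], $S_{\rm rel}$ cannot increase when the cut advances, because the region shrinks. We have obtained the following statement.

**Second law.** *On a horizon settled in the future, $S+S_F$ is nondecreasing wherever $\nu\le1$, however far the black hole is from equilibrium. The same holds for the fine-grained entropy $S+S_F-S_{\rm rel}$ where it is finite.*

For the censorship conjecture, take $\mathcal H$ to be the horizon of the initial black hole, continued through the infalling matter. We say that $\mathcal H$ *escapes* if $r\to\infty$ and $\lambda\to\infty$ along it. This happens if it reaches the AdS boundary. In particular, as section 4 shows, it happens if the absorption leaves an overcharged BTZ geometry.

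Suppose that $\mathcal H$ escapes, and put $Y=-\Theta/S^4$. Integrating Eq. (21) from $-\infty$ gives

$$Y=Z+D,\qquad Z=\int_{-\infty}^\tau2S^3Y^2d\tau', \tag{26}$$

where $D$ is the integral of the second term on the right of Eq. (21).

Assume that $D\ge0$ at all late times. If $Z$ is ever positive, then at late times $\dot Z\ge2S^3Z^2$. The positive function $1/Z$ then decreases at a rate of at least $2S^3$, so

$$\int S^3d\tau=(\pi/2)^3\int r\,d\lambda$$

converges at the future end. This is impossible for an escaping surface. Hence $Z$, $\Theta$ and $D$ vanish identically. Then $s=-\dot S$, so some $s_L$ with $L\in\mathcal L$ is not identically zero.

We apply this in two ways. If $\mathcal L$ contains all partial waves, then

$$D=6(1-\nu)\int_{-\infty}^\tau\frac{\sum_Ls_L^2}{S^4}\,d\tau'+2\pi\int_{-\infty}^\tau\frac{t_{\rm cl}}{S^4}\,d\tau' .$$

If $\nu<1$ at all late times, then $D\ge0$, and $D\equiv0$ forces every $s_L$ to vanish. This is a contradiction.

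If instead $\mathcal L$ has $n<3\inf S$ elements, then $N<3S$ everywhere. The same contradiction follows if $\int^\tau_{-\infty} t_*S^{-4}d\tau'\ge0$ at all late times. This proves our main result.

**Weak cosmic censorship.** *A horizon that is settled in the past cannot escape unless both of the following hold.*

*(a) There are arbitrarily late times at which $\nu\ge1$, and hence $\bar p\ge3/4$.*

*(b) For every set $\mathcal L$ of fewer than $3\inf S$ partial waves, there are arbitrarily late times at which*

$$\int_{-\infty}^\tau\Big(t_{\rm cl}+\sum_{L\notin\mathcal L}t_L\Big)\frac{d\tau'}{S^4}<0. \tag{27}$$

The lowest $3S$ partial waves reach $|L|/r\simeq3/4$. So no excitation of the modes below the Planck scale, however strong, suffices to destroy the horizon. The modes beyond that scale must supply net negative energy. The role of the transverse Planck scale agrees with the perturbative findings of Flanagan and Wald near flat space [27]. The blow-up step is of the kind used in singularity theorems [28], and a competition between quadratic terms like those in Eq. (20) was noticed by Franken et al. [19].

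The number three cannot be increased on the basis of the equations on $\mathcal H$. Let the initial entropy be $S_0$ and take $n>3S_0$. For a nonzero $h\in C_c^\infty$, put $n$ partial waves in the vacuum of $\int d\tau/b^2$, where $\dot b/b=6\epsilon h/n$. Leave the others in the $\tau$ vacuum and set $t_{\rm cl}=0$.

This state obeys Eq. (6), and $s=\epsilon h$. For small $\epsilon$ we have $S=S_0+O(\epsilon)$ and $\Theta=O(\epsilon^2)$ during the pulse. At its end, Eq. (21) gives

$$\dot S=\Theta=\epsilon^2\Big(\frac2{S_0}-\frac6n\Big)\int h^2d\tau+O(\epsilon^3)>0 .$$

Afterwards $r$ grows linearly in $\lambda$, so the surface escapes. Here $\nu=n/3S_0+O(\epsilon)$ can be arbitrarily close to one, and the other partial waves carry no flux. These are data on $\mathcal H$, and we do not claim that they extend to a full solution of Eq. (3).

## 4 Laws of thermodynamics and weak cosmic censorship in the extended phase space

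We now let $P$ in Eq. (3) be any smooth circularly symmetric function. The agent that changes it is included in $T^{\rm cl}_{ab}$. For example, $-P$ can be the potential of a scalar field, whose kinetic stress obeys the null energy condition.

The length $R$ does not enter the field equation. Replacing it by $R'$ only relabels the mass in Eq. (2) as $M+Q^2\log(R'/R)$. The quantities conjugate to $P$ and $R$ are $V=\pi r_+^2$ and $K=Q^2/R$ [4,6].

The term $Pg_{ab}$ has no ${}^r{}_v$ component, so Eq. (16) is unchanged. Varying all the parameters in Eq. (2) gives

$$dM-\Phi\,dQ-V\,dP-K\,dR=E, \tag{28}$$

with $E=T\,dS$ for $T>0$. This is the extended first law.

For a WKB fermion, $E$ is $p^r_+$ plus the nonnegative flux of the agent, so $dS>0$ for every $dK$. The dependence on $dK$ in [4] comes from equating the particle energy with $d(M-PV-KR)$, whereas the field equation gives Eq. (28). This agrees with the criticism in [7].

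The term $Pg_{ab}$ also has no null component. Hence Eq. (17), and everything derived from it, remains valid. In particular, *the second law (25) holds for finite and arbitrarily fast changes of $P$ and $R$, with no condition on $K$.*

To test censorship, suppose that after the absorption the initial horizon $\mathcal H$ enters a stationary region of the form (1), with $f>0$ and $|\gamma|\le\gamma_0$. Allowing general functions $f$, $\gamma$ and $\varpi$ of $r$ takes account of rotation and of the vacuum polarization of the final state. Along $\mathcal H$,

$$\frac{dr}{dv}=\frac12e^\gamma f,\qquad \frac{dr}{d\lambda}=\varepsilon e^{-\gamma}, \tag{29}$$

where $\varepsilon>0$ is the conserved Killing energy of the generators. If the region persists and extends to infinity, then $\mathcal H$ escapes. The result of section 3 therefore has the following consequence.

**Final state.** *Let $\mathcal H$ be settled in the past, with $\nu<1$ at late times, and let it enter a final stationary region with bounded $\gamma$ that extends to infinity. Then $f$ cannot be positive throughout this region. If the final metric is the charged BTZ metric, its parameters obey*

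$$M\ge M_{\rm ext}=\frac{Q^2}{2}\left(1-\log\frac{Q^2}{2\pi PR^2}\right), \tag{30}$$

*however much they differ from the initial ones.* Here we used that the minimum of Eq. (2) lies at $r=2|Q|l$ and equals $8(M_{\rm ext}-M)$.

Negative energy may still make $f$ positive for a limited time, and we can bound this time. Let $\mathcal H$ cross a stationary region with $f\ge f_m>0$, from $r_1$ to $r_2$, in advanced time $\Delta v$. Put $S_1=\pi r_1/2$. Assume that $\nu\le1$ on entry, and that $N\le n$ during the crossing, where $(2+e^{2\gamma_0})n<6S_1$.

Then $N<3S$ during the crossing, so $D$ stays nonnegative, and Eq. (26) gives $\Theta\le0$. By Eq. (29), $\dot S\ge q\equiv S_1r_1\varepsilon e^{-\gamma_0}$. Since $-s=\dot S-\Theta\ge\dot S$, Eq. (20) yields

$$\frac{d}{d\tau}(q-\Theta)\ge\Big(\frac6n-\frac2{S_1}\Big)s^2\ge\Big(\frac6n-\frac2{S_1}\Big)(q-\Theta)^2 .$$

The function $q-\Theta$ starts at a value of at least $q$ and remains finite. Hence $(6/n-2/S_1)\,q\,\Delta\tau<1$.

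Equation (29) also gives $\Delta\tau\ge\varepsilon^{-1}e^{-\gamma_0}(1/r_1-1/r_2)$. Combining the two bounds,

$$r_2-r_1<\frac{e^{2\gamma_0}n\,r_1}{6S_1-(2+e^{2\gamma_0})n}.$$

Finally $r_2-r_1\ge\frac12e^{-\gamma_0}f_m\Delta v$, so

$$\frac{f_m}{8}\,\Delta v<\frac{n}{12\pi}\,\frac{e^{3\gamma_0}}{1-(2+e^{2\gamma_0})\,n/(6S_1)} . \tag{31}$$

For an overcharged BTZ region this becomes

$$(M_{\rm ext}-M)\,\Delta v<\frac{n}{12\pi}\,\frac1{1-n/(2S_1)} . \tag{32}$$

The leading term is of the type known from two-dimensional models [14,15]. Here it holds for the unreduced massive charged field with full backreaction, at any initial temperature and in both phase spaces.

## 5 Conclusions

We have studied the absorption of a quantized charged Dirac field by a BTZ black hole. The renormalized flux through an evolving circularly symmetric null surface is an exact sum of chiral fluxes, Eq. (12). The exclusion principle puts each of them in the form (18), and the Einstein equation then becomes the identity (21).

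This identity gives the generalized second law, the survival of the horizon and a bound on temporary overcharging, provided the effective number of partial waves is below $3S$ in the senses stated above. Reaching this threshold requires Planckian tangential momenta, and the equations on the horizon allow escape just beyond it. The normal and extended phase spaces behave in the same way.

Compared with [4], the single WKB particle is replaced by an arbitrary Hadamard state, first-order variations are replaced by finite ones, and the condition on $dK$ disappears. Unlike [8–11], we impose no energy condition or area law on the fermions, and unlike [14,15], we make no reduction to two dimensions.

Our statements concern every smooth circularly symmetric solution of Eq. (3) with the stated behaviour at early or late times. We have not addressed the existence theory of that equation. Like other thought experiments of this kind, the argument concerns the destruction of an existing horizon and does not exclude the formation of new singularities.
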